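\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\LL}{\mathsf L}
\newcommand{\HH}{\mathsf H}
\newcommand{\Sy}{\mathsf S}
\newcommand{\T}{\mathsf T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title{Nonnegatively curved manifolds with a polar fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act isometrically on a closed simply connected manifold $M$ of nonnegative curvature. Suppose that at one fixed point the isotropy representation is polar, and let $F$ be the fixed point component through this point. We show that $M$ is elliptic over $\ZZ_2$, and hence rationally elliptic, if the universal cover of $F$ is elliptic over $\ZZ_2$. The condition on $F$ is automatic if $\dim F\le 3$ or if $M$ has positive curvature. This extends the ellipticity of nonnegatively curved torus manifolds from the standard representation of a torus to the isotropy representations of all symmetric spaces of compact type.
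\end{abstract}

\maketitle

\section{introduction}

A conjecture attributed to Bott predicts that closed simply connected manifolds of nonnegative sectional curvature are rationally elliptic. Most of the known cases come from Grove's symmetry program. Spindeler \cite{Spi} showed that if the quotient of a closed nonnegatively curved $\G$-manifold has boundary, then the complement of the preimage of a boundary stratum is a vector bundle. When this preimage is smooth he obtains a double disc bundle decomposition. He deduces that a simply connected fixed point homogeneous manifold of nonnegative curvature is rationally elliptic if its largest fixed point component is, and that simply connected nonnegatively curved torus manifolds are rationally elliptic.

In both applications the only assumption on the action concerns the isotropy representation at one fixed point, and this representation is polar. Recall that an orthogonal representation is \emph{polar} if some linear subspace, called a section, meets all orbits and meets them orthogonally. Its \emph{Weyl group} is the finite group induced on the section by the stabilizer of the section. For connected groups the Weyl group is generated by reflections, and the orbits are those of the isotropy representation of a symmetric space \cite{Dad}. We treat all of these representations.

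Call a closed connected nonnegatively curved manifold $M$ \emph{$2$-elliptic} if the sums $\sum_{i\le m}\dim H_i(\Omega\widetilde M;\ZZ_2)$ are bounded by a polynomial in $m$, where $\widetilde M$ is the universal cover. A simply connected $2$-elliptic manifold is rationally elliptic \cite[\S33]{FHT}.

\begin{thm}\label{main}
Let a compact Lie group $\G$ act isometrically on a closed connected nonnegatively curved manifold $M$. Let $p$ be a fixed point and $F$ the fixed point component containing $p$. Assume that the isotropy representation at $p$ is polar and, in case $\G$ is disconnected, that its Weyl group is generated by reflections. If $F$ is $2$-elliptic, then so is $M$.
\end{thm}

Nothing is assumed about the action away from $p$. In particular the action need not be polar and $M/\G$ need not be an orbifold. We obtain the following cases of Bott's conjecture, in which the cohomogeneity is arbitrary.

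\begin{thm}\label{bott}
In the situation of theorem \ref{main}, let $M$ be simply connected and make no ellipticity assumption on $F$. Then $M$ is rationally elliptic if
\begin{itemize}
\item[a)] $\dim F\le 3$, or
\item[b)] $M$ has positive curvature and the action is nontrivial.
\end{itemize}
\end{thm}

For $\T^n$ acting on $\mathbb C^n$, part a) is the theorem on torus manifolds. It applies equally to $\mathsf{Sp}(1)^n$ on $\mathbb H^n$, to the adjoint representation of any semisimple group, to $\mathsf{U}(k)\times\mathsf{U}(l)$ on $\mathbb C^k\otimes\mathbb C^l$, and to $\mathsf{Spin}(7)$ on $\RR^7\oplus\RR^8$. Theorem \ref{main} also covers all actions of connected groups with fixed point cohomogeneity one, see corollary \ref{fpc}. In positive curvature these were studied by Grove and Kim \cite{GK}.

Spindeler's results have been refined and extended for torus actions in \cite{Wie,ES,DES}. For general groups, Bott's conjecture is known in cohomogeneity at most two \cite{GH,GWY}. Closest to our results are the structure theory of reflection groups in nonnegative curvature by Fang and Grove \cite{FG} and the ellipticity criteria of Grove and Ziller \cite{GZ} and of Khalili Samani and Radeschi \cite{KR}. These criteria require global knowledge of the quotient. Mendes, Minuzzo and Radeschi \cite{MMR} showed that the quotient does not determine rational ellipticity in general.

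We note two limitations. We do not obtain an ellipticity theorem for an arbitrary boundary stratum, which is the full generality of the main theorem of \cite{Spi}. Also, our argument uses involutions, so the hypothesis on $F$ is over $\ZZ_2$ and not over $\mathbb Q$.

Let us describe the proof. If the Weyl group is nonabelian, the preimages of the faces of $M/\G$ through $p$ are in general singular, and no double disc bundle is available. We therefore first pass to the fixed point set of a large $2$-toral subgroup of the principal isotropy group. This is a variant of the core of Grove and Searle \cite{GS00}. There the faces resolve into a flag of totally geodesic submanifolds ending at $F$, and a soul theorem applies at each step. This is done in section \ref{prelim}.

The main difficulty is to return from the fixed point set to $M$, since Smith theory gives an inequality in the wrong direction. In section \ref{invol} we compare the Morse theory of horizontal geodesics in $M$ with that in the fixed point set of an involution. When the energy is a perfect Morse function such comparisons are known, see Bott and Samelson \cite{BS} and Wiesendorf \cite{Wis}. We have to allow cancellations, and we control them by counting zeros of a holomorphic function along Floer trajectories. Filtering a Floer complex by intersections with a divisor is a familiar device in symplectic topology. The accompanying equivariant argument resembles Kronholm's freeness theorem \cite{Kro}. The theorems are proved in section \ref{proofs}.

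\section{preliminaries}\label{prelim}

Homology and cohomology are taken with coefficients in $\ZZ_2$, and $b_i$ denotes the corresponding Betti numbers. A point of a $\G$-manifold is \emph{regular} if its slice representation is trivial. If $M$ is closed and nonnegatively curved, then by \cite{CG} $\widetilde M=\widehat M\times\RR^k$ with $\widehat M$ closed and simply connected, and a finite cover of $M$ is diffeomorphic to $\widehat M\times T^k$. In particular $\pi_1(M)$ has polynomial growth.

\subsection{submanifolds whose complement is a disc bundle}

Let $M$ be closed, connected and nonnegatively curved. We call a closed connected totally geodesic submanifold $F\subsetneq M$ a \emph{wall} if it is a hypersurface, or if it is a fixed point component of a compact group of isometries that acts transitively on its normal spheres.

\begin{lemma}\label{wall}
If a wall $F\subset M$ is $2$-elliptic, then so is $M$.
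\end{lemma}

\begin{proof}
Every component of the complement of an open tubular neighborhood of $F$ is a disc bundle over a closed manifold. For a hypersurface this is the soul theorem \cite{CG}, applied to $M$ cut along $F$. In the other case it is \cite[Corollary 3.2]{Spi}.

As in \cite{GH} we use this to bound the homotopy fiber of $F\to M$. On each disc bundle, including the tubular neighborhood of $F$, choose a connection metric with rotationally symmetric fibers. Join these by metrics of the form $dt^2+g_t$. Let $q$ be a point off the zero sections. Then $q$ is not a focal point of $F$. The geodesics from $q$ that meet $F$ orthogonally are segments of the radial geodesic through $q$, so $O(\ell)$ of them have length at most $\ell$. Each passage through a zero section of codimension $k$ contributes $k-1$ to the index. Hence either all indices vanish or the index grows linearly with the length. By Morse theory, every component of the homotopy fiber of $F\to M$ has the homotopy type of a complex with $O(m)$ cells of dimension at most $m$.

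The same then holds for $\widehat F\times T^k\to M$, where $\widehat F\times T^k$ is a finite cover of $F$. Let $j$ be the rank of the kernel of $\ZZ^k\to\pi_1(M)$. The corresponding cover is homotopy equivalent to $\widehat F\times T^j$ and maps to $\widetilde M$. For $0\le i\le j$ let $\Phi_i$ be the homotopy fiber of $\widehat F\times T^i\to\widetilde M$. Since $\Phi_j$ is one of the components just discussed, its Betti numbers grow at most polynomially.

The space $\Phi_{i+1}$ fibers over the circle with fiber $\Phi_i$. The monodromy $\mu$ covers the identity of $\widehat F\times T^i$. On the fibers $\Omega\widetilde M$ it is concatenation with a contractible loop. So $\mu$ acts trivially on the second page of the Serre spectral sequence, and $(\mu_*-1)^{n+1}=0$ for $n=\dim F$. The Wang sequence gives
\[
b_m(\Phi_i)\le (n+1)\dim\operatorname{coker}\bigl(\mu_*-1 \text{ on } H_m(\Phi_i)\bigr)\le (n+1)\,b_m(\Phi_{i+1}).
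\]
Thus the Betti numbers of $\Phi_0$ grow at most polynomially. Finally, the fibration $\Omega\widehat F\to\Omega\widetilde M\to\Phi_0$ is pulled back from the simply connected space $\widehat F$. Its spectral sequence therefore has untwisted coefficients, and the claim follows.
\end{proof}

\subsection{polar representations}

For the standard facts used here see \cite{Dad,PT}. Let $V$ be a polar representation of $\G$ with section $\fa$, and assume that the Weyl group $W$ is generated by reflections. The pointwise stabilizer $\HH$ of $\fa$ is a principal isotropy group, and $V^\G=\fa^W$.

Let $\T$ be a maximal torus of $\HH$. Let $\Sy\subset N_\HH(\T)$ be the preimage of a Sylow $2$-subgroup of the finite group $N_\HH(\T)/\T$. Any two such subgroups are conjugate in $\HH$, and $N_\HH(\Sy)/\Sy$ is finite of odd order. Set $U=V^\Sy$ and let $\LL\subset\mathsf O(U)$ be the image of $N_\G(\Sy)$.

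If $v\in\fa$ is regular, then $V=\fa\oplus\mathfrak g\cdot v$. For a closed subgroup $\Sy'\subset\HH$ it follows that
\begin{equation}\label{slice}
V^{\Sy'}=\fa\oplus\mathfrak g^{\Sy'}\cdot v .
\end{equation}
So $\fa$ is the normal space at $v$ to the orbit of $N_\G(\Sy')$ in $V^{\Sy'}$, and $v$ is regular for this action as well.

\begin{lemma}\label{reduction}
The representation of $\LL$ on $U$ is polar with section $\fa$ and Weyl group $W$. Its principal isotropy group is finite of odd order.
\end{lemma}

\begin{proof}
By \eqref{slice}, $\fa$ is a normal space to an orbit, so it meets all orbits of the identity component of $\LL$. It is orthogonal to them because it is orthogonal to the $\G$-orbits. An element of $\G$ that preserves $\fa$ normalizes $\HH$. After multiplication by an element of $\HH$ it therefore normalizes $\Sy$. So the Weyl group is unchanged. The principal isotropy group is a quotient of $N_\HH(\Sy)/\Sy$.
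\end{proof}

\begin{lemma}\label{flag}
There are closed subgroups $1=\LL_0\subset\dots\subset\LL_m$ of $\LL$ whose fixed spaces $U_j$ decrease strictly from $U_0=U$ to $U_m=V^\G$, such that for each $j$ one of the following holds:
\begin{itemize}
\item[a)] $U_{j+1}$ is a hyperplane in $U_j$;
\item[b)] $\LL_{j+1}$ normalizes $\LL_j$ and is transitive on the unit sphere of $U_j\cap U_{j+1}^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity component $\K$ of $\LL$ acts polarly with section $\fa$. We first show that its Weyl group is abelian. Otherwise two of its reflections do not commute. Consider a generic point $x$ of the intersection of their mirrors. The nontrivial part of the slice representation of the identity component of $\K_x$ is then irreducible of cohomogeneity two, with finite principal isotropy group of odd order. By the classification \cite{HL,Str}, the only connected irreducible linear groups of cohomogeneity two with finite principal isotropy group are
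\[
\mathsf{SO}(3)\text{ on }\RR^5,\qquad \mathsf{SO}(2)\times\mathsf{SO}(3)\text{ on }\RR^6,\qquad \mathsf{SO}(4)\text{ on }\RR^8 .
\]
Their principal isotropy groups are $\ZZ_2^2$, $\ZZ_2$ and $\ZZ_2^2$. This is a contradiction.

Hence there is an orthogonal invariant decomposition $U=U^\K\oplus V_1\oplus\dots\oplus V_r$ such that $\K$ is transitive on the product of the unit spheres of the $V_i$, with finite isotropy groups. The stabilizer of a point in the product of all spheres but one is transitive on the remaining sphere, again with finite isotropy groups. So each sphere is finitely covered by a Lie group, and $\dim V_i\in\{2,4\}$. Let $b$ be the number of summands of dimension four. Comparing rational cohomology shows that $\K$ is locally isomorphic to $\T^{r-b}\times\mathsf{SU}(2)^b$.

If $r>0$, we claim that some closed connected normal subgroup of $\K$ is transitive on one of the spheres and acts trivially on the others. For $b=0$ this is clear. Let $b>0$. The simple factors act trivially on the two-dimensional summands, and at most two of them act nontrivially on any four-dimensional one. Suppose each factor acts nontrivially on at least two summands. Then, by counting, each factor acts on exactly two, and each four-dimensional summand is acted on by exactly two factors. So on some of the summands the action has the form
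\[
(x_1,\dots,x_c)\mapsto (g_1x_1g_2^{-1},\,g_2x_2g_3^{-1},\dots,\,g_cx_cg_1^{-1}),\qquad x_i\in\mathbb H .
\]
It preserves the real part of $x_1\cdots x_c$, contrary to transitivity. Thus some simple factor acts nontrivially on exactly one summand. Being normal, it has no nonzero fixed vector there. So it acts on this summand by quaternionic multiplication, and the claim is proved.

Take this subgroup as $\LL_1$. The image of $\K$ acts on the product of the remaining spheres transitively and with finite isotropy groups. So we can repeat the argument, and we reach $U^\K$ by steps of type b).

The space $U^\K$ lies in $\fa$ and contains $\fa^W=V^\G$. Adjoin to $\K$, one at a time, elements of $\LL$ that induce the reflections of $W$. Each time the dimension of the fixed space drops by at most one, and in the end the fixed space is $\fa^W$. Omitting repetitions gives the remaining steps, which are of type a).
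\end{proof}

\section{involutions that fix a regular point}\label{invol}

In this section we prove the following proposition.

\begin{prop}\label{up}
Let a compact Lie group $\G$ act isometrically on a closed connected nonnegatively curved manifold $M$ with a fixed point $p$. Let $s\in\G$ act as an involution and fix a regular vector of $T_pM$. Let $F$ be the component of $M^s$ containing $p$. If $F$ is $2$-elliptic, then so is $M$.
\end{prop}

We may assume that the action is effective. The $\G$-manifold $M$ is equivariantly diffeomorphic to a real analytic invariant submanifold of an orthogonal representation \cite{MS}. Throughout this section we use the induced analytic metric. It changes lengths by a bounded factor, and its curvature plays no role.

Let $Q$ be the orbit of a regular point of $F$ close to $p$, and set $Q_F=Q\cap F$. Both lie in small balls around $p$, so the inclusions $Q\to M$ and $Q_F\to F$ are null homotopic. For $q\in M$ let $P$ be the Hilbert manifold of $H^1$-paths from $Q$ to $q$. For a dense and $\G$-invariant set of points $q$, the energy on $P$ is a Morse function with distinct critical values. The slice at a regular point of $F$ is contained in $F$. So we can choose such a point $q$ which is regular and lies in $F$.

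Then $s$ acts on $P$, and $P^s$ is the space of paths in $F$ from $Q_F$ to $q$. A critical point $\gamma\in P$ is a geodesic orthogonal to $Q$, and hence to all orbits that it meets. Its final velocity lies in the slice at $q$, which $s$ fixes pointwise. Therefore \emph{all critical points lie in $P^s$}. The index of $\gamma$ in $P$ is $i(\gamma)+w(\gamma)$, where $i(\gamma)$ is its index in $P^s$ and $w(\gamma)$ is its index on variation fields normal to $F$.

\subsection{a holomorphic function}

Let $\nu F$ be the normal bundle of $F$ and $\mathfrak m\subset\mathfrak g$ the $(-1)$-eigenspace of $\operatorname{Ad}(s)$, with some inner product. Evaluating Killing fields gives maps $\kappa_x:\mathfrak m\to\nu_xF$ for $x\in F$. Set
\[
\Delta(x)=\det(\kappa_x\kappa_x^*).
\]
This is an analytic function on $F$. At a regular point $x\in F$ the space $\nu_xF$ is tangent to the orbit. So $\kappa_x$ is onto and $\Delta(x)>0$.

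Let $c$ be a unit speed geodesic of $F$ which leaves $Q_F$ orthogonally at time $0$. It is then orthogonal to $Q$, and Killing fields restrict to $Q$-Jacobi fields along $c$. A $Q$-Jacobi field with values in $\nu F$ is determined by its initial value, because $\nu_{c(0)}F$ is tangent to $Q$. In a parallel orthonormal frame of $\nu F$ we therefore have $\kappa_{c(t)}=A(t)\kappa_{c(0)}$, where
\[
A''+RA=0,\qquad A(0)=1,\qquad A'(0)\text{ is symmetric}.
\]
Here $R$ is the Jacobi operator on $\nu F$. Consequently
\begin{equation}\label{det}
\Delta(c(t))=\Delta(c(0))\,\det A(t)^2 .
\end{equation}
The matrix $A'^{\,T}A$ is symmetric for all $t$, and $\det A$ vanishes at $t$ to order $\dim\ker A(t)$. Suppose that $c|_{[0,\ell]}$ is, up to parametrization, a critical point $\gamma$. By the Morse index theorem, $w(\gamma)$ is then the number of zeros of $\det A$ in $(0,\ell)$, counted with multiplicity.

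\begin{lemma}\label{zeros}
There is $\epsilon>0$, independent of $c$, such that $A$ extends holomorphically to the strip $|\operatorname{Im}z|<\epsilon$ and all zeros of $\det A$ in this strip are real.
\end{lemma}

\begin{proof}
The matrix $R(t)$ depends analytically on $t$ and on the initial vector and frame, which range over a compact manifold. So $R$ extends to a strip of uniform width and is uniformly bounded there. Hence $A$ extends as well.

Suppose $A(t+iy)\xi=0$ for a complex vector $\xi$ and some $0<|y|<\epsilon$. Set $u=A(t)\xi$ and $u'=A'(t)\xi$. Solving the differential equation from $t$ to $t+iy$ gives
\[
0=(1+O(y^2))\,u+iy\,(1+O(y^2))\,u',
\]
with uniform constants. So the Hermitian product of $u$ and $u'$ equals $-iy|u'|^2(1+O(y^2))$. This product is real, because $A'^{\,T}A$ is real and symmetric at $t$. For small $\epsilon$ it follows that $u'=0$. Then $u=0$, and so $\xi=0$.
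\end{proof}

Identify $TF$ with $T^*F$. Let $\theta$ be the Liouville form, $\omega=-d\theta$ and $E(v)=|v|^2/2$. Let $X$ be the geodesic vector field, so that $\omega(X,\cdot)=dE$, and let $\phi_t$ be its flow.

We use the adapted complex structure \cite{LS,GuS}. For small $\epsilon$ the tube $\{|v|<\epsilon\}\subset TF$ has a complex structure compatible with $\omega$ for which $t+iy\mapsto y\dot c(t)$ is holomorphic for every unit speed geodesic $c$. The tube is a complexification of $F$. After decreasing $\epsilon$, the function $\Delta$ extends holomorphically to it.

Fix $a<a'$ such that no critical point has length in $[a,a']$, and let $D=\{|v|\le a\}$. For $\lambda>a'/\epsilon$, pull back the complex structure and the extension of $\Delta$ by $v\mapsto v/\lambda$. On a neighborhood of $\{|v|\le a'\}$ we obtain an $\omega$-compatible complex structure $I$ and a holomorphic function $\psi$. Since $\Delta(q)>0$, we can choose $\lambda$ so large that $\operatorname{Re}\psi>0$ on $T_qF\cap D$.

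Consider the Lagrangian submanifolds
\[
L_0=\phi_1(Q_F^\perp),\qquad L_1=T_qF,
\]
where $Q_F^\perp$ is the normal bundle of $Q_F$ in $F$. They intersect transversally in the final velocities of the critical points, and we identify a critical point with its final velocity. Since $\phi_1^*\theta=\theta+dE$, we have
\begin{equation}\label{exact}
\theta|_{L_0}=dE,\qquad \theta|_{L_1}=0 .
\end{equation}
By a \emph{strip} we mean a map $u:\RR\times[0,1]\to TF$ with one boundary line on $L_0$ and the other on $L_1$, which converges to critical points at both ends.

\begin{lemma}\label{positive}
Let $u$ be a nonconstant $I$-holomorphic strip in $D$ with ends $\gamma$ and $\gamma'$, where $\gamma$ is the longer geodesic. Then $w(\gamma)\ge w(\gamma')$.
\end{lemma}

\begin{proof}
A point of $L_0\cap D$ outside $Q_F$ has the form $t\dot c(t)$ with $c$ as above and $0<t\le a$. The value of $\psi$ there is the value of the extension of \eqref{det} at $t+it/\lambda$. By lemma \ref{zeros} it is not zero. Since $L_0\cap D$ deformation retracts to $Q_F$, the function $\psi$ has a continuous argument $\vartheta_0$ on $L_0\cap D$ which vanishes on $Q_F$. On $L_1\cap D$ let $\vartheta_1$ be the argument with values in $(-\pi/2,\pi/2)$.

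Consider a critical point $\ell\dot c(\ell)$. There $\vartheta_0-\vartheta_1$ is the change of argument of \eqref{det} along the polygon from $0$ to $\ell+i\ell/\lambda$ and then down to $\ell$. This polygon passes above the real zeros, and there are no other zeros. Each zero of $\det A^2$, counted with multiplicity, contributes $-\pi$. Hence
\[
\vartheta_0-\vartheta_1=-2\pi w\qquad\text{at every critical point in } D.
\]

Let the oriented boundary of $u$ run along $L_0$ from $\alpha$ to $\beta$ and then back along $L_1$. By \eqref{exact},
\[
0<\int u^*\omega=-\int_\partial u^*\theta=E(\alpha)-E(\beta).
\]
So $\alpha=\gamma$ and $\beta=\gamma'$. The winding number of $\psi\circ u$ along the boundary is therefore $w(\gamma)-w(\gamma')$. It is nonnegative because $\psi\circ u$ is holomorphic.
\end{proof}

\subsection{the Floer complex}

Let $\gamma_1,\dots,\gamma_N$ be the critical points of length less than $a$, ordered by length. Write $i_j=i(\gamma_j)$ and $w_j=w(\gamma_j)$. Let $Y_j\subset P$ be a regular sublevel set of the energy which contains exactly $\gamma_1,\dots,\gamma_j$, with $Y_0=\emptyset$, and set $Z_j=Y_j^s$. Let $C_j$ be the $\ZZ_2$-vector space with basis $\gamma_1,\dots,\gamma_j$, graded by $i$.

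\begin{lemma}\label{floer}
There is a differential $\partial$ on $C_N$ such that $\partial\gamma_j$ is a sum of elements $\gamma_k$ with $k<j$ and $w_k\le w_j$, and such that $H_*(C_j,\partial)\cong H_*(Z_j)$ compatibly with the inclusions.
\end{lemma}

\begin{proof}
Call an $\omega$-compatible almost complex structure on $TF$ \emph{admissible} if on the shell $a\le|v|\le a'$ it preserves the planes spanned by $X$ and the radial vector field. It then also preserves their $\omega$-orthogonal complement $\ker dE\cap\ker\theta$. Admissible structures form a contractible space, which is invariant under the geodesic flow. It contains the Sasaki structure and any compatible extension of $I$ from $\{|v|\le a'\}$.

We first check, by the usual integrated maximum principle, that a strip $u$ stays in $D$ if it is holomorphic for a domain dependent admissible structure $J$. Suppose not. Choose $h\in(a^2/2,a'^2/2)$ which is a regular value of $E\circ u$ and of its restriction to the boundary, and such that $\Sigma=\{E\circ u\ge h\}$ is nonempty. Then $\Sigma$ is compact and
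\[
0<\int_\Sigma u^*\omega=-\int_{\partial\Sigma}u^*\theta .
\]
By \eqref{exact} the arcs on $L_0$ and $L_1$ contribute nothing. On the rest of $\partial\Sigma$, write the image of a positive tangent vector as $\mu X+\eta$ with $\eta\in\ker dE\cap\ker\theta$. The inward derivative of $E\circ u$ is $\mu\,dE(JX)=\mu\,\omega(X,JX)$, so $\mu\ge0$. Hence $\theta(\mu X+\eta)=2h\mu\ge0$, a contradiction.

Since all strips stay in $D$ and the Lagrangians are exact, the standard compactness theory applies and there is no bubbling. Transversality is achieved by perturbing the structure inside $D$ \cite{FHS}. So a generic admissible family $J=(J_t)_{t\in[0,1]}$ defines a Floer differential $\partial_J$ on $C_N$, which strictly decreases length. The continuation map between two such families has the form
\begin{equation}\label{triangular}
\gamma_j\mapsto\gamma_j+(\text{a sum of }\gamma_k\text{ with }k<j),
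\end{equation}
because nonconstant strips have positive area and constant strips are regular.

We now use the theorem of Abbondandolo, Portaluri and Schwarz \cite{APS}, which extends \cite[Theorem 3.1]{AS} to conormal boundary conditions. For generic almost complex structures close to the Sasaki structure, it gives an isomorphism of the form \eqref{triangular} from the Morse complex of the energy on $P^s$ to the Floer complex of the Hamiltonian $E$ with boundary conditions $Q_F^\perp$ and $T_qF$. The substitution $u(r,t)\mapsto\phi_{1-t}(u(r,t))$ turns their Floer trajectories into holomorphic strips. It follows that $H_*(C_j,\partial_J)\cong H_*(Z_j)$, compatibly with the inclusions, for every generic admissible $J$.

Choose generic admissible families $J^\nu$ which converge smoothly to $I$ on $D$. After passing to a subsequence they all define the same differential $\partial$. If $\gamma_k$ occurs in $\partial\gamma_j$, then by compactness $\gamma_j$ is joined to $\gamma_k$ by a chain of $I$-holomorphic strips in $D$ along which the length decreases. Lemma \ref{positive} gives $w_k\le w_j$.
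\end{proof}

\subsection{comparison of the sublevel sets}

\begin{lemma}\label{ranks}
For $k\le j$ the maps $H_*(Y_k)\to H_*(Y_j)$ and $H_*(Z_k)\to H_*(Z_j)$ have the same rank.
\end{lemma}

\begin{proof}
Let $H_s^*$ denote Borel cohomology for the group generated by $s$. It is a module over $\Lambda=\ZZ_2[t]$, where $\deg t=1$. By equivariant Morse theory \cite{Was}, $Y_j$ arises from $Y_{j-1}$, up to equivariant homotopy, by attaching the disc of a representation of dimension $i_j+w_j$. So $H^*_s(Y_j,Y_{j-1})=\Lambda\tau_j$ for a Thom class $\tau_j$ of degree $i_j+w_j$. By the localization theorem, inverting $t$ turns the Borel cohomology of the $Y_j$, and of their pairs, into the cohomology of the $Z_j$ tensored with $\ZZ_2[t,t^{-1}]$.

We construct by induction subsets $\mathcal U_j\subset\{1,\dots,j\}$ with the following two properties. The first is the normal form of Barannikov \cite{Bar} with control on $w$.
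\begin{itemize}
\item[a)] $C_j$ has a homogeneous basis $e_1,\dots,e_j$, where $e_l$ is $\gamma_l$ plus a sum of elements $\gamma_k$ with $k<l$ and $w_k\le w_l$. For $l\in\mathcal U_j$ we have $\partial e_l=0$. The other indices split into pairs $k<l$ with $\partial e_l=e_k$ and $w_k=w_l$.
\item[b)] $H_s^*(Y_j)$ has a $\Lambda$-basis $\alpha_l$, $l\in\mathcal U_j$, with $\deg\alpha_l=i_l+w_l$. For each $k\le j$ the $\alpha_l$ with $l>k$ vanish on $Y_k$, and those with $l\le k$ restrict to part of a $\Lambda$-basis of $H_s^*(Y_k)$.
\end{itemize}
This will prove the lemma. Indeed, by b) and the Gysin sequence, $H^*(Y_j)=H_s^*(Y_j)/t$ for all $j$. So both ranks equal the number of $l\in\mathcal U_j$ with $l\le k$.

Assume a) and b) for $j-1$. By lemma \ref{floer}, the cycle $\partial\gamma_j$ is a sum of elements $e_k$ with $w_k\le w_j$. Each of them is a boundary or has its index in $\mathcal U_{j-1}$. Add to $\gamma_j$ the partners of those that are boundaries. This gives an element $e_j$ of the form required in a), with
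\[
\partial e_j=\sum_{k\in\mathcal D}e_k,\qquad \mathcal D\subset\mathcal U_{j-1},\qquad w_k\le w_j\ \text{ for }k\in\mathcal D .
\]
Let $\delta:H_s^*(Y_{j-1})\to\Lambda\tau_j$ be the connecting homomorphism. Its target is torsion free, so localization detects where $\delta$ vanishes.

\textit{Case 1.} Let $\mathcal D=\emptyset$. Then the connecting homomorphism of $(Z_j,Z_{j-1})$ vanishes, and so does $\delta$. Set $\mathcal U_j=\mathcal U_{j-1}\cup\{j\}$. Extend the classes $\alpha_l$ to $Y_j$, and let $\alpha_j$ be the image of $\tau_j$. Then a) and b) hold.

\textit{Case 2.} Let $\mathcal D\ne\emptyset$ and $l=\max\mathcal D$. Then $i_l=i_j-1$. The class of $\partial e_j$ spans the kernel of $H_*(Z_{j-1})\to H_*(Z_j)$, and it comes from $H_*(Z_k)$ if and only if $k\ge l$. Dualizing and localizing, we find that $\delta$ vanishes on the kernel of the restriction to $Y_k$ if and only if $k\ge l$. By b) this means that $\delta\alpha_k=0$ for $k>l$ and $\delta\alpha_l\ne0$. Comparing degrees gives
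\[
\delta\alpha_l=t^{\,w_l-w_j}\tau_j .
\]
In particular $w_l\ge w_j$. Since also $w_l\le w_j$, we conclude that $w_l=w_j$ and $\delta\alpha_l=\tau_j$.

Set $\mathcal U_j=\mathcal U_{j-1}\setminus\{l\}$. Replacing $e_l$ by $\partial e_j$ gives a). Since $\delta$ is onto, $H_s^*(Y_j)=\ker\delta$. Write $\delta\alpha_k=r_k\tau_j$. The classes $\alpha_k+r_k\alpha_l$, $k\in\mathcal U_j$, form a basis of $\ker\delta$. They satisfy b) because $r_k=0$ for $k>l$.
\end{proof}

\begin{proof}[Proof of proposition \ref{up}]
Let $P_\ell\subset P$ be the set of paths of energy at most $\ell^2/2$. Let $\beta(\ell)$ be the rank of $H_*(P_\ell)\to H_*(P)$. Since $a$ can be taken arbitrarily large in lemma \ref{ranks}, $\beta(\ell)$ is also the rank of $H_*(P_\ell^s)\to H_*(P^s)$ for every noncritical $\ell$. The inclusions of $Q$ and $Q_F$ are null homotopic, so
\[
P\simeq Q\times\Omega M,\qquad P^s\simeq Q_F\times\Omega F .
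\]

The group $\pi_1(F)$ has polynomial growth. So the number of components of $P^s$ that meet $P^s_\ell$ is bounded by a polynomial in $\ell$. A geodesic of length at most $\ell$ has index $O(\ell)$, so the homology of $P_\ell^s$ lies in degrees $O(\ell)$. Since $F$ is $2$-elliptic, $\beta$ is bounded by a polynomial.

By a theorem of Gromov \cite{Gro}, applied to $\widehat M$, there is a constant $C$ such that the homology of $\Omega\widetilde M$ in degrees at most $m$ is represented by loops of length at most $C(m+1)$. This homology injects into $H_*(P)$. After increasing $C$ we obtain
\[
\sum_{i\le m}b_i(\Omega\widetilde M)\le\beta\bigl(C(m+1)\bigr).
\]
Hence $M$ is $2$-elliptic.
\end{proof}

\section{proof of theorem \ref{main} and further results}\label{proofs}

\begin{proof}[Proof of theorem \ref{main}]
We use the notation of section \ref{prelim} with $V=T_pM$. For a closed subgroup $\K\subset\G$ let $M(\K)$ be the component of $M^\K$ containing $p$. It is closed, totally geodesic and nonnegatively curved, and its tangent space at $p$ is $V^\K$.

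Let $\LL_j'\subset N_\G(\Sy)$ be the preimages of the groups in lemma \ref{flag}. They give a flag
\begin{equation}\label{chain}
M(\Sy)=M(\LL'_0)\supset M(\LL'_1)\supset\dots\supset M(\LL'_m)=F
\end{equation}
in which each manifold is a wall in the preceding one. By lemma \ref{wall}, $M(\Sy)$ is $2$-elliptic.

For large $k$, the elements of $\T$ of order dividing $2^k$ form a finite $2$-group with the same fixed space in $V$ as $\T$. Also $\Sy/\T$ is a finite $2$-group. So there are closed subgroups
\[
1=\Sy_0\subset\Sy_1\subset\dots\subset\Sy_n=\Sy
\]
such that for each $j$ either $M(\Sy_j)=M(\Sy_{j+1})$, or $\Sy_j$ has index two in $\Sy_{j+1}$. In the second case $N_\G(\Sy_j)$ acts on $M(\Sy_j)$ and fixes $p$. An element $s\in\Sy_{j+1}\setminus\Sy_j$ belongs to this group and acts on $M(\Sy_j)$ as an involution. Its fixed point component through $p$ is $M(\Sy_{j+1})$. Since $s\in\HH$, it fixes $\fa$ pointwise, and by \eqref{slice} $\fa$ contains regular vectors for $N_\G(\Sy_j)$. By proposition \ref{up}, $M(\Sy_j)$ is $2$-elliptic if $M(\Sy_{j+1})$ is. Descending induction on $j$ shows that $M=M(\Sy_0)$ is $2$-elliptic.
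\end{proof}

\begin{proof}[Proof of theorem \ref{bott}]
It suffices to show that $F$ is $2$-elliptic. If $\dim F\le3$, then $\widehat F$ is a point or a homotopy sphere, and we are done.

Now let $M$ be positively curved, the action nontrivial and $\dim F\ge4$. Then $\fa\ne V^\G$, so $m\ge1$ in \eqref{chain}. Thus $F$ is a wall in a positively curved manifold $M'$. If $F$ is a hypersurface, then $M'$ cut along $F$ consists of discs \cite{CG}, and $F$ is covered by a sphere. Otherwise $M'$ is fixed point homogeneous, and by \cite{GS97} $F$ is covered by a compact rank one symmetric space. The loop spaces of these spaces have bounded Betti numbers.
\end{proof}

Every representation of cohomogeneity at most two is polar. So theorem \ref{main} gives the next step beyond fixed point homogeneous actions.

\begin{cor}\label{fpc}
Let a compact connected Lie group act isometrically on a closed simply connected nonnegatively curved manifold $M$. Suppose that it acts with cohomogeneity at most one on the normal spheres of a fixed point component $F$. If $F$ is $2$-elliptic, then $M$ is rationally elliptic.
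\end{cor}

\end{document}
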